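\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{defi}{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Asymptotics and connection formulae for Fuchsian difference
Schlesinger and difference Painlev\'e equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
{\small\tableofcontents}

\begin{abstract}
We solve the nonlinear connection problem for the isomonodromy transformations
obtained by refactorizing a difference system $Y(x+1)=A(x)Y(x)$, where $A$ is a
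monic matrix polynomial of any size and any degree. In a first part we construct
solutions with prescribed behaviour at infinity. Their Birkhoff connection matrix
is a product of connection matrices of systems of lower degree, each conjugated by
a connection matrix of a Fuchsian differential system. In a second part we prove
that almost every solution is obtained in this way. The asymptotic data in two
directions are then related by refactorizing a polynomial in $e^{2\pi ix}$. This
applies to the additive difference Painlev\'e equations of types $E_6$, $E_7$ and
$E_8$. For the first two, the connection formulae are explicit in terms of the
Gamma function.
\end{abstract}

\section{Introduction.}

A linear difference system
\begin{equation}\label{sys}
Y(x+1)=A(x)Y(x),\qquad A(x)=x^dI+\Lambda x^{d-1}+\cdots\in M_m(\C[x]),
\end{equation}
becomes Fuchsian at infinity when $A$ is divided by $x^d$. If $\Lambda$ is
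non-resonant, there are two canonical solutions, attached to $+\infty$ and to
$-\infty$. Their quotient is the connection matrix of G.~D.~Birkhoff \cite{Bi}.
Up to a scalar factor it is a polynomial $P_A$ in $e^{2\pi ix}$.

The polynomial $P_A$ is preserved when one factors $A=CD$ into monic polynomials
and replaces $A(x)$ by $D(x+1)C(x)$. This operation shifts the roots of $\det D$
by $-1$. If the roots of $\det A$ are divided into $k$ groups, one gets a nonlinear
recurrence indexed by $n\in\Z^k$. When each group has $m$ elements, it is the
system of difference Schlesinger equations of A.~Borodin \cite{Bor}, with leading
coefficient $I$. Three cases with $k=2$ give difference Painlev\'e equations with
symmetry $E_6$, $E_7$ and $E_8$. These are the three additive types in H.~Sakai's
list \cite{Sa} that do not come from a Painlev\'e differential equation.

The \emph{connection problem} for such a recurrence has two parts. One must find
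how the general solution behaves when $n$ tends to infinity in a given direction.
One must then express the constants attached to one direction in terms of those
attached to another.

For differential equations, M.~Sato, T.~Miwa and M.~Jimbo \cite{SMJ} constructed
solutions of the Schlesinger equations with prescribed critical behaviour, and
Jimbo \cite{J} solved the connection problem for generic solutions of
Painlev\'e~VI. For $q$-Painlev\'e~VI this was done by T.~Mano \cite{Man} and
P.~Roffelsen \cite{Rof}. Recently J.~Lin, Q.~Tang and X.~Xu \cite{LTX} treated
$q$-difference systems of degree one and of any size. In \cite[\S1.3]{LTX} they
ask whether the factorization into simpler systems, and the reconstruction of
generic deformations from monodromy data, extend to additive systems and to
coefficients of higher degree. For the additive equations, Lax pairs are known
\cite{AB,Boa,OR}, and the monodromy manifold of type $E_6$ is studied in
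\cite{MNR}. To our knowledge no connection formula was known for the general
solution in type $E_6$, $E_7$ or $E_8$, or for the difference Schlesinger
equations.

We solve this problem for the systems \eqref{sys}, for all $m$, $d$ and $k$; this
answers the questions of \cite{LTX} for these systems. Let $n=Nt+O(1)$ with
$N\to+\infty$. At the scale $N$, the system approaches a Fuchsian differential
system with poles at $t_1,\dots,t_k$. Near the $j$-th group of roots it approaches,
after a conjugation, a difference system $B_j$ of lower degree. Theorem~\ref{asym}
constructs a solution from given $B_1,\dots,B_k$ and computes its connection
matrix as a product of $k$ factors, arranged in the order of the $t_j$.

In the second part we prove that almost every solution has this behaviour
(Theorem~\ref{generic}). Changing the direction $t$ then amounts to factoring the
same polynomial $P_A$ in another order (Corollary~\ref{conn}). Such
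refactorizations are Yang--Baxter maps in the sense of \cite{V}. The result is thus
a nonlinear counterpart of the theorem of V.~Tarasov and A.~Varchenko \cite{TV},
according to which the transition functions of the rational $\mathfrak{sl}_2$ qKZ
equation are trigonometric $R$-matrices. Section~\ref{ex} treats the three
Painlev\'e equations.

Limits from difference systems to differential systems have been studied by Borodin
\cite{Bor}, I.~Krichever \cite{K} and J.~Roques \cite{Roq}. In the confluence
theorem of \cite{Roq} the limiting poles have distinct imaginary parts, and the
connection matrix tends to a piecewise constant function. Here the poles $t_j$ are
all real. Their contributions do not separate, and the connection matrix keeps its
dependence on $e^{2\pi ix}$. Our proof glues local models, as in the method of
P.~Deift and X.~Zhou \cite{DZ}, in a $\bar\partial$ form (compare \cite{MM}).

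The results have two limits. The exceptional solutions, which form a set of measure
zero, are not described. In type $E_8$ the connection formula involves the
connection matrix of a non-rigid linear system, for which we claim no closed form.

\section{Notation and terminology.}

We fix $m\geq2$; matrices are of size $m$ unless otherwise stated. We put
$X=e^{2\pi ix}$ and $\NN=\{0,1,\dots\}$. Two numbers are \emph{congruent} if their
difference is an integer. A matrix $L$ is \emph{non-resonant} if no two of its
eigenvalues differ by a nonzero integer. Its \emph{width} $w(L)$ is the largest
real part of a difference of two eigenvalues. Conjugation by $N^{\pm L}$ has norm
$O(N^{w})$ as $N\to+\infty$, for every $w>w(L)$.

The \emph{zeros} of a matrix polynomial are the roots of its determinant. The
\emph{exponent} of a monic polynomial $x^dI+\Lambda x^{d-1}+\cdots$ is $\Lambda$.
The sum of its zeros is $-\tr\Lambda$.

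\begin{defi}
A monic polynomial of degree $d$ is admissible if its exponent is non-resonant and
it has $md$ pairwise non-congruent zeros.
\end{defi}

We shall use the following standard criterion (see \cite{GLR}).
\begin{description}
\item[(F)] Let $S$ be a set of $me$ simple zeros of a matrix polynomial $A$, and
let $v_a$ span $\ker A(a)$. Then $A$ has a monic right factor $D$ of degree $e$
with zeros $S$ if and only if the vectors $(v_a,av_a,\dots,a^{e-1}v_a)$, $a\in S$,
form a basis of $\C^{me}$. In that case $D$ is the unique solution of the linear
system $D(a)v_a=0$, $a\in S$.
\end{description}
Indeed, if $D$ exists, these vectors are the eigenvectors of its companion matrix.
Conversely, if $D$ solves the linear system, then $AD^{-1}$ has no pole. Replacing
$X$ by $1/X$ gives the same criterion for factors normalized by $Q(0)=I$.

``Almost every'' refers to Lebesgue measure. A holomorphic map between manifolds of
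the same dimension sends null sets to null sets. If its source is connected and its
fibres are countable, its Jacobian is not identically zero, so preimages of null
sets are null too.

\section{Connection polynomial and isomonodromy.}

\subsection{Recollections.}

For objects carrying the sign $+$, powers $x^\Lambda$ are taken with
$-\pi<\arg x<\pi$. For the sign $-$ we take $0<\arg x<2\pi$. The two choices agree
in the upper half-plane. We quote the following theorem in the form given in
\cite[\S3.1.2]{Roq}; see also \cite{vdPS}.

\begin{theo}\label{can}
Let $\mathcal A=I+\Lambda/x+O(x^{-2})$ be a rational matrix, with $\Lambda$
non-resonant. The system $Y(x+1)=\mathcal A(x)Y(x)$ has a unique formal solution
$\widehat F x^\Lambda$ with $\widehat F=I+F_1/x+\cdots$. It has fundamental
solutions $Y^\pm$, meromorphic on $\C$, such that $F^\pm=Y^\pm x^{-\Lambda}$ is
asymptotic to $\widehat F$ in every half-plane $\pm\Re x>c$. A solution with an
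asymptotic expansion of the form $(I+F'_1/x+\cdots)x^\Lambda$ in one such
half-plane is equal to $Y^\pm$.
\end{theo}

We call $Y^\pm$ the canonical solutions. They depend holomorphically on
$\mathcal A$. Indeed, if $F$ is a long enough truncation of $\widehat F$, then
$Y^+(x)$ is the limit of
$\mathcal A(x)^{-1}\cdots\mathcal A(x+r-1)^{-1}F(x+r)(x+r)^\Lambda$ as
$r\to+\infty$, locally uniformly in the parameters. There is a similar formula for
$Y^-$.

\subsection{Definition and properties.}

Let $A$ be admissible, of degree $d$ and exponent $\Lambda$. Let $Y^\pm$ be the
canonical solutions for $x^{-d}A$. The \emph{connection polynomial} of $A$ is
\[
P_A=(1-X)^d\,(Y^+)^{-1}Y^-.
\]
It is unchanged if $x^d$ is replaced by another monic scalar polynomial of degree
$d$ with integer roots, since $Y^+$ and $Y^-$ are then multiplied by the same
rational function. For $A=x+\Lambda$ we have $Y^+=\Gamma(x+\Lambda)/\Gamma(x)$ and
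$Y^-=e^{i\pi\Lambda}\Gamma(1-x)\Gamma(1-x-\Lambda)^{-1}$, hence
\begin{equation}\label{deg1}
P_{x+\Lambda}=I-Xe^{2\pi i\Lambda}.
\end{equation}
By multiplicativity this also gives $P_A$ for diagonal $A$.

\begin{lem}\label{poly}
The function $P_A$ is a polynomial in $X$ of the form
$I+\cdots+(-X)^de^{2\pi i\Lambda}$. Moreover
$\det P_A=\prod_a(1-Xe^{-2\pi ia})$, where $a$ runs over the zeros of $A$.
\end{lem}

\begin{proof}
By the functional equation, $\Gamma(x)^{-d}(Y^+)^{-1}$ and $\Gamma(1-x)^{-d}Y^-$
are entire. So $P_A$ is entire and $1$-periodic. In a vertical strip $F^+$ and
$F^-$ have the same expansion. Hence $(Y^+)^{-1}Y^-$ tends to $I$ as
$\Im x\to+\infty$, and to $e^{2\pi i\Lambda}$ as $\Im x\to-\infty$. This proves the
first assertion. The second follows from the scalar case of \eqref{deg1}.
\end{proof}

\begin{lem}\label{uniq}
An admissible polynomial is determined by its zeros, its exponent and its
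connection polynomial.
\end{lem}

\begin{proof}
Let $A$ and $A'$ have the same data. The matrix
$R=Y'^+(Y^+)^{-1}=Y'^-(Y^-)^{-1}$ tends to $I$ at infinity, so it is rational. It
satisfies $R(x+1)A(x)=A'(x)R(x)$. Suppose that $R$ has poles in some class modulo
$\Z$. Let $x_0$ be the rightmost one and $x_1$ the leftmost one. Then $x_0$ is a
zero of $A'$ and $x_1-1$ is a zero of $A$. These numbers are distinct and
congruent, which is excluded. So $R=I$.
\end{proof}

\subsection{The difference Schlesinger equations.}

Let $d=d_1+\cdots+d_k$, with $k\geq2$ and $d_j\geq1$. Let $A$ be admissible, with
its zeros divided into sets $S_1,\dots,S_k$, where $S_j$ has $md_j$ elements. For
$n\in\Z^k$ we put $q_n(x)=\prod_j(x-n_j)^{d_j}$.

\begin{defi}\label{fam}
We denote by $A_n$, when it exists, the monic polynomial of degree $d$ with zeros
$\bigcup_j(S_j+n_j)$, exponent $\Lambda-\sum_jd_jn_j$ and connection polynomial
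$P_A$. We denote by $D_{n,j}$, when it exists, the monic polynomial of degree $d_j$
with zeros $S_j$ such that $D_{n,j}(x-n_j)$ is a right factor of $A_n(x)$.
\end{defi}

Both are unique, by Lemma~\ref{uniq} and (F). The gauge transformation
$(x-n_j)^{-d_j}D_{n,j}(x-n_j)$ equals $I$ at infinity, so it sends canonical
solutions to canonical solutions. Writing $e_j$ for the basis vectors of $\Z^k$, we
obtain
\begin{equation}\label{dS}
A_n(x)=C(x)D_{n,j}(x-n_j)\ \Longrightarrow\
A_{n-e_j}(x)=D_{n,j}(x-n_j+1)\,C(x).
\end{equation}
We also have $A_{n+(1,\dots,1)}(x)=A_n(x-1)$. We call \eqref{dS} the difference
Schlesinger equations. By (F), each step and its inverse are rational maps. They
are defined at all admissible products of diagonal factors, so a generic initial
value can be iterated indefinitely.

\section{Asymptotic behaviour of the solutions.}

\subsection{Statement of the theorem.}

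Let $t\in\R^k$ have distinct coordinates. Let $B=(B_1,\dots,B_k)$, where $B_j$ is
a monic polynomial of degree $d_j$, with zeros $S_j$ and exponent $\Lambda_j$. We
introduce the following hypothesis.
\begin{description}
\item[(H)] (i) The $md$ zeros of the $B_j$ are pairwise non-congruent, and
$\Lambda=\sum_j\Lambda_j$ is non-resonant.

(ii) We have $w(\Lambda_j)<1$ whenever $d_j\geq2$.
\end{description}
Every $\Lambda_j$ is then non-resonant. We attach to $B$ the differential system
\begin{equation}\label{ode}
\Psi'(\zeta)=\Omega(\zeta)\Psi(\zeta),\qquad
\Omega(\zeta)=\sum_{j=1}^k\frac{\Lambda_j}{\zeta-t_j}.
\end{equation}
In the upper half-plane, with arguments in $(0,\pi)$, it has a unique solution of
the form
\[
\Psi=G_\infty(\zeta)\,\zeta^\Lambda=G_j(\zeta)\,(\zeta-t_j)^{\Lambda_j}K_j .
\]
Here $G_\infty$ is holomorphic at $\infty$, $G_j$ is holomorphic at $t_j$, both
take the value $I$ there, and $K_j$ is constant. We put
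\begin{equation}\label{Q}
Q_j=K_j^{-1}P_{B_j}K_j,\qquad M_j=K_j^{-1}e^{2\pi i\Lambda_j}K_j,
\end{equation}
\begin{equation}\label{PtB}
P(t;B)=Q_{j_k}\cdots Q_{j_2}Q_{j_1},\qquad\text{where } t_{j_1}<\cdots<t_{j_k}.
\end{equation}

\begin{theo}\label{asym}
Assume (H). Let $0<\delta<1$ satisfy $\delta<1-w(\Lambda_j)$ whenever $d_j\geq2$.
Let $n\in\Z^k$ satisfy $n=Nt+O(1)$, with $N\to+\infty$.

For large $N$ there is a monic polynomial $A_n$ with zeros $\bigcup_j(S_j+n_j)$,
exponent $\Lambda-\sum_jd_jn_j$ and connection polynomial $P(t;B)$. All its factors
$D_{n,j}$ exist. If $\widetilde D_{n,j}=N^{-\Lambda}D_{n,j}N^{\Lambda}$ has
exponent $\Lambda_{n,j}$, then
\begin{equation}\label{lim}
\Lambda_{n,j}=\Lambda_j+O(N^{-\delta}),\qquad
N^{\Lambda_{n,j}}\,\widetilde D_{n,j}\,N^{-\Lambda_{n,j}}=B_j+O(N^{-\delta}).
\end{equation}
\end{theo}

Estimates on polynomials are understood coefficientwise. By \eqref{lim}, the family
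$(A_n)$ determines $B$. We call $B$ its \emph{asymptotic data in the direction
$t$}.

\subsection{Preparations.}

\begin{lem}\label{dbar}
Let $\omega$ be a smooth matrix function on $\C$ which decays faster than any power
of $|x|$. Suppose that
\[
\kappa=\sup_x\frac1\pi\int_\C\frac{\|\omega(z)\|}{|x-z|}\,d^2z\leq\frac13 .
\]
There is a smooth invertible $E$ such that $\bar\partial E=-E\omega$ and
$\|E-I\|\leq2\kappa$, with an asymptotic expansion $I+E_1/x+\cdots$ at infinity. If
$\omega$ depends holomorphically on parameters, with uniform bounds, so does $E$.
\end{lem}

\begin{proof}
We solve $E(x)=I-\frac1\pi\int E(z)\omega(z)(x-z)^{-1}d^2z$ by a Neumann series in
the space of bounded continuous functions. This gives the bound, the invertibility
and the dependence on parameters. Smoothness follows by elliptic regularity. To get
the expansion, we insert
$(x-z)^{-1}=\sum_{s<r}z^sx^{-s-1}+z^rx^{-r}(x-z)^{-1}$.
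\end{proof}

\begin{lem}\label{conj}
Let $L$ be a fixed matrix, $g=I+O(N^{-\delta})$ and $J=gN^{-L}$. Suppose that $L'$
and $L''=JL'J^{-1}$ are both equal to $L+O(N^{-\delta})$. Then
$N^{L''}J=I+O(N^{-\delta'})$ for every $\delta'<\delta$.
\end{lem}

\begin{proof}
We decompose matrices into blocks along the generalized eigenspaces of $L$, indexed
by the eigenvalues $\mu$. Riesz projectors give matrices
$p',p''=I+O(N^{-\delta})$ such that $L'_0=p'^{-1}L'p'$ and $p''^{-1}L''p''$ are
block diagonal. The matrix $J_0=p''^{-1}Jp'$ intertwines these two, so it is block
diagonal for large $N$. Taking diagonal blocks in $g^{-1}p''J_0=N^{-L}p'$ gives
\[
(J_0)_\mu=(I+O(N^{-\delta}))\,N^{-L_\mu}\,(I+O(N^{-\delta})).
\]
Now $L_\mu-\mu$ is nilpotent and $(L'_0)_\mu=L_\mu+O(N^{-\delta})$. Hence
$J_0N^{L'_0}-I$ is bounded by $N^{-\delta}$ times a power of $\log N$. It remains
to note that $N^{L''}J=JN^{L'}=p''J_0N^{L'_0}p'^{-1}$.
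\end{proof}

\subsection{Proof of the theorem.}\label{proof}

We may assume that $t_1<\cdots<t_k$. We put $t_0=n_0=-\infty$ and
$t_{k+1}=n_{k+1}=+\infty$, and we fix $\varepsilon>0$ with
$5\varepsilon<t_{j+1}-t_j$ for all $j$. We write $\zeta=x/N$ and, near $n_j$,
$y=x-n_j$.

\medskip\noindent\textsl{Local models.}
We cover $\C$ by the discs $\Delta_j=\{|x-n_j|<2\varepsilon N\}$, $1\leq j\leq k$,
and the sets
\[
V_j=\{n_j-1<\Re x<n_{j+1}+1\}\setminus\bigcup_{l=1}^k\{|x-n_l|\leq\varepsilon N\},
\qquad 0\leq j\leq k.
\]
Let $\Psi_j$ be the continuation of $\Psi$ to the lower half-plane across
$(t_j,t_{j+1})$. In the lower half-plane we have $\Psi_{j-1}=\Psi_jM_j$. Let
$Y_j^\pm=F_j^\pm y^{\Lambda_j}$ be the canonical solutions for $y^{-d_j}B_j(y)$. We
put $\widehat Q_j=(1-X)^{-d_j}Q_j$ and $\Pi_j=\widehat Q_j\cdots\widehat Q_1$, with
$\Pi_0=I$. Our models are the meromorphic functions
\begin{align*}
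Z_j^{\rm out}&=\Psi_j(\zeta)\,\Pi_j &&\text{on } V_j,\\
Z_j^{\rm in}&=G_j(\zeta)N^{-\Lambda_j}Y_j^+(y)K_j\Pi_j
=G_j(\zeta)N^{-\Lambda_j}Y_j^-(y)K_j\Pi_{j-1}&&\text{on }\Delta_j .
\end{align*}
The two expressions for $Z_j^{\rm in}$ agree by \eqref{Q}, because $n_j$ is an
integer.

On $V_{j-1}\cap V_j$ we have $|\Im x|\geq\varepsilon N/2$. By Lemma~\ref{poly},
$\widehat Q_j$ equals $I$ in the upper part of this set and $M_j$ in the lower
part, up to $O(e^{-2\pi|\Im x|})$. The matrices $\Psi_j^{\pm1}$ grow at most
polynomially there. Therefore
\begin{equation}\label{oo}
Z_j^{\rm out}(Z_{j-1}^{\rm out})^{-1}=\Psi_j\widehat Q_j\Psi_{j-1}^{-1}
=I+O(e^{-\pi|\Im x|}).
\end{equation}
On $\Delta_j\cap V_j$ we have $F_j^+(y)=I+O(1/N)$, and so
\begin{equation}\label{io}
Z_j^{\rm in}(Z_j^{\rm out})^{-1}
=G_j\,N^{-\Lambda_j}F_j^+(y)N^{\Lambda_j}
\Big(\frac{y}{x-Nt_j}\Big)^{\Lambda_j}G_j^{-1}=I+O(N^{-\delta}).
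\end{equation}
For $d_j\geq2$ this uses the bound on the width. For $d_j=1$ it uses the fact that
$F_j^+$ commutes with $\Lambda_j$. The same estimate holds on
$\Delta_j\cap V_{j-1}$, with $F_j^-$. All these quotients are holomorphic.

\medskip\noindent\textsl{Gluing.}
Let $\chi_j$ be a smooth cut-off with compact support in $\Delta_j$, equal to $1$
for $|y|\leq\frac43\varepsilon N$, with gradient $O(1/N)$. Let $(\rho_j)$ be a
partition of unity on $\R$ subordinate to the intervals $(n_j-1,n_{j+1}+1)$, with
bounded derivatives. We put
\[
W=\sum_j\chi_jZ_j^{\rm in}
+\Big(1-\sum_j\chi_j\Big)\sum_j\rho_j(\Re x)Z_j^{\rm out}.
\]
On each open set of the cover, $W$ is the local model multiplied on the left by a
smooth matrix $H=I+O(N^{-\delta})$. The function $\omega=(\bar\partial H)H^{-1}$
does not depend on the open set. By \eqref{oo} and \eqref{io}, it is the sum of a
term $O(N^{-1-\delta})$ supported in the discs and a term $O(e^{-\pi|\Im x|})$
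supported in the sets $V_{j-1}\cap V_j$. So Lemma~\ref{dbar} applies, with
$\kappa=O(N^{-\delta})$.

The function $Z=EW$ is meromorphic on $\C$. On each open set of the cover it is the
local model multiplied on the left by a \emph{holomorphic} matrix
$h=EH=I+O(N^{-\delta})$. On the sets $V_j$, the matrix $h$ has the same expansion
at infinity as $E$.

\medskip\noindent\textsl{The polynomial $A_n$.}
Let $\mathcal A(x)=Z(x+1)Z(x)^{-1}$. For every $x$, some open set of the cover
contains both $x$ and $x+1$. The periodic factors $\Pi_j$ cancel in $\mathcal A$.
If the open set is some $V_j$, we see that $\mathcal A$ is holomorphic and
invertible at $x$, and that it tends to $I$ at infinity. If it is $\Delta_j$, then
\begin{equation}\label{loc}
\mathcal A(x)=u(x+1)\,N^{-\Lambda_j}\,y^{-d_j}B_j(y)\,N^{\Lambda_j}\,u(x)^{-1},
\qquad u(x)=h(x)G_j(x/N).
\end{equation}
It follows that $A_n=q_nN^\Lambda\mathcal AN^{-\Lambda}$ is a monic polynomial of
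degree $d$, with zeros $\bigcup_j(S_j+n_j)$.

The matrices $N^\Lambda Z$ and $N^\Lambda Z\Pi_k^{-1}$ are solutions of the system
with coefficient $A_n/q_n$. They have expansions of the form $(I+\cdots)x^\Lambda$,
in $V_0$ and in $V_k$ respectively. Hence $A_n/q_n=I+\Lambda/x+O(x^{-2})$, and by
Theorem~\ref{can} they are the canonical solutions $Y^-$ and $Y^+$. So $A_n$ has
the required exponent, and $P_{A_n}=(1-X)^d\Pi_k=P(t;B)$.

\medskip\noindent\textsl{The factors.}
Consider the annulus $\frac12\varepsilon N\leq|y|\leq\frac32\varepsilon N$.
Cauchy's inequality gives $h(x+1)-h(x)=O(N^{-1-\delta})$ there. Moreover
\[
N^{-\Lambda_j}y^{-d_j}B_j(y)N^{\Lambda_j}=I+\Lambda_j/y+O(N^{-1-\delta}).
\]
Since $\Omega=G_j'G_j^{-1}+G_j\Lambda_jG_j^{-1}/(\zeta-t_j)$, formula \eqref{loc}
gives, on the annulus,
\begin{equation}\label{confl}
\mathcal A(x)=I+N^{-1}\Omega(x/N)+O(N^{-1-\delta}).
\end{equation}
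So $\mathcal A-I$ has norm $O(1/N)$ in the Wiener algebra of the circle
$|y|=\varepsilon N$. By the contraction principle there is a Birkhoff factorization
$\mathcal A=\mathcal A_0\mathcal A_\infty$. Here $\mathcal A_0$ is holomorphic and
invertible inside the circle, $\mathcal A_\infty$ is holomorphic and invertible
outside, and $\mathcal A_\infty(\infty)=I$. Up to $O(N^{-2})$, the matrix
$\mathcal A_\infty-I$ is the sum of the negative powers of $y$ in the Laurent
series of $\mathcal A$.

By \eqref{loc}, the function
$y^{d_j}\mathcal A_\infty=\mathcal A_0^{-1}y^{d_j}\mathcal A$ extends
holomorphically inside the circle. It is therefore a monic polynomial in $y$ of
degree $d_j$. Its zeros are the points of $S_j$, and its kernels at these points
are those of $y^{d_j}\mathcal A$. By (F) it is $\widetilde D_{n,j}$. Its exponent
is the coefficient of $1/y$ in $\mathcal A_\infty$, which is
$\Lambda_j+O(N^{-\delta})$ by \eqref{confl}. This proves the first estimate in
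\eqref{lim}. For $d_j=1$ the second estimate is the same statement.

Let $d_j\geq2$, and put $J=u(n_j)N^{-\Lambda_j}$. We have
$u(n_j)=I+O(N^{-\delta})$ and $u'=O(1/N)$ near $n_j$. For $a\in S_j$, formula
\eqref{loc} shows that the kernel of $J^{-1}\widetilde D_{n,j}(a)J$ is the image of
$\ker B_j(a)$ under
\[
N^{\Lambda_j}u(n_j)^{-1}u(n_j+a)N^{-\Lambda_j}=I+O(N^{-\delta}).
\]
By (F), $J^{-1}\widetilde D_{n,j}J=B_j+O(N^{-\delta})$. Lemma~\ref{conj}, with
$L=\Lambda_j$ and $L''=\Lambda_{n,j}$, gives $N^{\Lambda_{n,j}}J=I+O(N^{-\delta'})$
for all $\delta'<\delta$. Since $\delta$ can be increased slightly, the second
estimate follows. \qed

\subsection{A variant for a scalar exponent.}

If $k=2$, $d_2=1$ and $\Lambda$ is scalar, the eigenvalues of $\Lambda_1$ are
imposed by the zeros, and (H)(ii) may fail. In that case it is not needed.
\begin{description}
\item[(H$'$)] We have $k=2$ and $d_2=1$, the matrix $\Lambda$ is scalar, and
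(H)(i) holds.
\end{description}

\begin{theo}\label{asym2}
Under (H$'$), Theorem~\ref{asym} holds with \eqref{lim} replaced by
\[
N^{\Lambda_1}D_{n,j}N^{-\Lambda_1}=B_j+O(1/N),\qquad j=1,2.
\]
\end{theo}

\begin{proof}
The matrix $\Lambda_1=\Lambda-\Lambda_2$ is non-resonant. It commutes with $\Psi$,
$G_1$, $G_2$, $G_\infty$, $B_2$ and $Y_2^\pm$. We multiply all the local models on
the left by $N^{\Lambda_1}$. Estimate \eqref{oo} survives, because
$|\Im x|\geq\varepsilon N/2$. The powers of $N$ disappear from \eqref{io} and
\eqref{loc}, so the gluing works with $\delta=1$. We now put
$A_n=q_nN^{-\Lambda_1}\mathcal AN^{\Lambda_1}$. Its canonical solutions are
$N^{\Lambda_2}Z$ and $N^{\Lambda_2}Z\Pi_2^{-1}$, so again $P_{A_n}=P(t;B)$. Finally
$u(n_j+a)=I+O(1/N)$ for $a\in S_j$, and (F) gives the existence of the factors and
the estimate.
\end{proof}

\section{The connection problem.}

\subsection{Two linear inverse problems.}

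We need to solve two Riemann--Hilbert problems with exactly prescribed exponents.
The use of families of vector bundles for this purpose follows B.~Malgrange
\cite{Mal}.

\begin{prop}\label{inv}
(i) Fix $t_1<\cdots<t_k$, with $k\geq2$. For almost every $(M_1,\dots,M_k)$ the
following holds. Whenever
\[
e^{2\pi iL_j}=M_j,\qquad e^{2\pi iL}=M_k\cdots M_1,\qquad \tr L=\sum_j\tr L_j,
\]
there is a system \eqref{ode} with $\Lambda=L$ and $K_j^{-1}\Lambda_jK_j=L_j$.

(ii) Fix $d\geq2$. For almost every polynomial $Q=I+\cdots+(-X)^dM$ the following
holds. Whenever $S$ is a set of $md$ numbers such that $e^{2\pi iS}$ is the set of
zeros of $Q$, and $L$ satisfies $e^{2\pi iL}=M$ and $\tr L=-\sum_{a\in S}a$, there
is an admissible $B$ with zeros $S$, exponent $L$ and $P_B=Q$.
\end{prop}

\begin{proof}
For $r\geq2$, let $\mathcal L_r$ be the set of tuples of matrices
$(b_1,\dots,b_r,L)$ such that
\[
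e^{2\pi ib_r}\cdots e^{2\pi ib_1}=e^{2\pi iL},\qquad \tr L=\sum_j\tr b_j,
\]
the $rm$ eigenvalues of the $b_j$ are pairwise non-congruent, and $e^{2\pi iL}$ has
distinct eigenvalues. Forgetting $L$ makes $\mathcal L_r$ a covering of the
complement of an analytic hypersurface in $M_m(\C)^r$.

\begin{lem}
The manifold $\mathcal L_r$ is connected.
\end{lem}

\begin{proof}
Take generic diagonal $b_j$. The fibre over this point consists of the matrices
$L=\sum b_j+\diag(\nu)$, where $\nu\in\Z^m$ has sum zero. Fix two indices $p\neq q$,
and conjugate $b_1$ by
$\left(\begin{smallmatrix}1&s\\ s&1+s^2\end{smallmatrix}\right)$ in the block
$(p,q)$. The corresponding block of $e^{2\pi ib_r}\cdots e^{2\pi ib_1}$ has
constant determinant, and its trace is a non-constant affine function of $s^2$. We
may therefore give it the eigenvalues $e^{2\pi i(L_{pp}+z)}$ and
$e^{2\pi i(L_{qq}-z)}$, by taking for $s^2$ an entire function of $z$ which
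vanishes at $0$ and $1$. Let $z$ go from $0$ to $1$, avoiding the discrete set
where two eigenvalues of the product coincide, and choose $s$ continuously. This
loop adds $1$ to $\nu_p$ and $-1$ to $\nu_q$. Such loops act transitively on the
fibre.
\end{proof}

Consider a holomorphic family of vector bundles $\mathcal E$ on $\mathbb P^1$,
indexed by $\mathcal L_r$, with one trivial member. All members have degree zero,
so a member is non-trivial exactly when $H^0(\mathcal E(-1))\neq0$. By Grauert's
semicontinuity theorem, this happens on a proper analytic subset, which is null.

\medskip\noindent\textsl{Proof of (i).}
Given a point of $\mathcal L_k$, take the flat bundle on
$\C\setminus\{t_1,\dots,t_k\}$ with monodromies $e^{2\pi ib_j}$. Extend it to
$\mathbb P^1$ by means of $(\zeta-t_j)^{b_j}$ and $\zeta^L$. A trivialization is an
invertible multivalued $\Psi$ such that $\Psi(\zeta-t_j)^{-b_j}$ and
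$\Psi\zeta^{-L}$ are holomorphic and invertible, at $t_j$ and at $\infty$
respectively. We normalize the value at $\infty$ to be $I$. Then $\Psi'\Psi^{-1}$
is a system \eqref{ode} with $\Lambda=L$ and $K_j^{-1}\Lambda_jK_j=b_j$. The bundle
is trivial when the $b_j$ are diagonal and $L=\sum b_j$. So it is trivial outside a
null set, whose image under $(b,L)\mapsto(e^{2\pi ib_j})_j$ is null. Finally, for
almost every $(M_j)$, all the tuples $(L_1,\dots,L_k,L)$ of the statement lie in
$\mathcal L_k$.

\medskip\noindent\textsl{Proof of (ii).}
Given a point of $\mathcal L_d$, let $S$ be the set of eigenvalues of the $-b_j$,
and put
\[
Q=(I-Xe^{2\pi ib_d})\cdots(I-Xe^{2\pi ib_1}),\qquad \widehat Q=(1-X)^{-d}Q.
\]
By (F), almost every $Q$ is a product of linear factors. So for almost every $Q$,
all the triples $(Q,S,L)$ of the statement arise in this way. As in (i), it
suffices to find $B$ outside a null subset of $\mathcal L_d$.

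Take the models $x^L$ on $\Re x<1$ and $x^L\widehat Q$ on $\Re x>-1$, with the
branches $-$ and $+$ respectively. For large $|x|$ their quotient is
$I+O(e^{-\pi|\Im x|})$. We glue them as in \S\ref{proof}, and we make $\omega$
vanish on a large disc by a cut-off. For large $R$, Lemma~\ref{dbar} then gives
meromorphic $Z^\pm$ on $|x|>R$ with $Z^-=Z^+\widehat Q$. On the part
$\pm\Re x>-1$ of this domain, $Z^\pm x^{-L}$ is holomorphic and invertible, with an
expansion $I+\cdots$ at infinity. Locally on $\mathcal L_d$ the construction is
holomorphic in the parameters. Two choices of $Z^\pm$ differ by a left factor which
is holomorphic and invertible at $\infty$.

The sets $U^+=\C\setminus(S-\NN)$ and $U^-=\C\setminus(S+1+\NN)$ cover $\C$. The
matrix $T=(\sin\pi x/\pi)^d\widehat Q$ is entire, and it is invertible exactly on
$U^+\cap U^-$. We look for meromorphic $Y^\pm$ with $Y^-=Y^+\widehat Q$ such that:
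\begin{itemize}
\item $\mathcal Y^+=\Gamma(x)^dY^+$ is holomorphic and invertible on $U^+$;
\item $\mathcal Y^-=\Gamma(1-x)^{-d}Y^-=\mathcal Y^+T$ is holomorphic and
invertible on $U^-$;
\item $Y^\pm(Z^\pm)^{-1}$ is holomorphic at $\infty$, with value $I$.
\end{itemize}
The pair $Z^\pm$ satisfies the first two conditions on $|x|>R$. So $T$,
$\Gamma(x)^dZ^+$ and $\Gamma(1-x)^{-d}Z^-$ are the transition functions of a vector
bundle on $\mathbb P^1$, and $Y^\pm$ exist if and only if this bundle is trivial.
When the $b_j$ are diagonal and $L=\sum b_j$, the canonical solutions attached to
$\prod(x+b_j)$ satisfy the three conditions. So $Y^\pm$ exist outside a null set.

Suppose that they exist. Then $\mathcal Y^-=\mathcal Y^+T$ and
$(\mathcal Y^+)^{-1}=T(\mathcal Y^-)^{-1}$ are entire. We put
\[
B(x)=\mathcal Y^+(x+1)\mathcal Y^+(x)^{-1}
=(-1)^d\,\mathcal Y^-(x+1)\mathcal Y^-(x)^{-1}.
\]
The first expression is holomorphic off $S-1-\NN$, and the second off $S+1+\NN$.
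So $B$ is entire. At infinity $x^{-d}B=I+L/x+O(x^{-2})$. Thus $B$ is a monic
polynomial with exponent $L$. It is singular at the $md$ points of $S$, because
$(\mathcal Y^+)^{-1}$ is. By Theorem~\ref{can}, its canonical solutions are
$Y^\pm$, and $P_B=Q$.
\end{proof}

\subsection{The generic solution.}

Let $\mathcal C$ be the affine space of tuples $(C_1,\dots,C_k)$ of monic
polynomials of degrees $d_1,\dots,d_k$. A point of $\mathcal C$ defines the initial
value $A=C_k\cdots C_1$, with $S_j$ the set of zeros of $C_j$. When $k=2$ and
$d_1\geq2$, let $\mathcal C_0$ be the affine subspace on which the exponent
$\Lambda$ of $A$ is scalar.

\begin{theo}\label{generic}
Fix $t\in\R^k$ with distinct coordinates. For almost every point of $\mathcal C$
there is a unique $B$ satisfying (H), with zeros $S_j$, such that
$\sum\Lambda_j=\Lambda$ and $P(t;B)=P_A$. The solution $(A_n)$ with initial value
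$A$ then has the asymptotic behaviour \eqref{lim}.

The same holds for almost every point of $\mathcal C_0$. If $d_2=1$, one must then
replace (H) by (H$'$), and \eqref{lim} by the estimate of Theorem~\ref{asym2}.
\end{theo}

\begin{proof}
\textsl{Factorization of $P_A$.}
We look for a factorization of $P_A$, in the order \eqref{PtB}, into polynomials
$Q_j=I+\cdots+(-X)^{d_j}M_j$ with zeros $e^{2\pi iS_j}$. The points where $A$ is
admissible form the complement of a proper analytic subset. By (F), each of the
successive right factors exists outside a further analytic subset. These subsets
are proper, since the factorization exists when the $C_j$ are diagonal. So the
$Q_j$ exist, are unique and are holomorphic on a connected open set of full
measure, both in $\mathcal C$ and in $\mathcal C_0$.

The map $(C_j)\mapsto(Q_j)$ has countable fibres. Indeed, the $Q_j$ determine
$e^{2\pi i\Lambda}$, whose non-resonant logarithms form a discrete set. They also
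determine the zeros modulo $\Z$. We conclude by Lemma~\ref{uniq} and (F).

For $\mathcal C$, the source and the target both have dimension $m^2d$. For
$\mathcal C_0$, the target is the manifold of pairs $(Q_1,Q_2)$ such that $M_2M_1$
is a nonzero scalar. It has the same dimension $m^2(d-1)+1$ as $\mathcal C_0$, and
its projections to $Q_1$ and to $Q_2$ are submersions. In both cases preimages of
null sets are null.

We may therefore assume that the eigenvalues of each $M_j$ have distinct arguments,
and that Proposition~\ref{inv}(ii) applies to each $Q_j$ with $d_j\geq2$. In the
case of $\mathcal C$ we may also assume that Proposition~\ref{inv}(i) applies to
the $M_j$, taken in the order of the $t_j$.

\medskip\noindent\textsl{Choice of the exponents.}
If $d_j=1$, let $L_j$ be the matrix with $e^{2\pi iL_j}=M_j$ and spectrum $-S_j$.
If $d_j\geq2$, consider the solution of $e^{2\pi iL_j}=M_j$ whose eigenvalues have
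real parts in $[c,c+1)$. As $c$ runs through $\R$, its trace increases by steps
equal to $1$. Moreover $\det M_j=\prod_{a\in S_j}e^{-2\pi ia}$. So exactly one
solution $L_j$ has width less than $1$ and trace $-\sum_{a\in S_j}a$.

In the case of $\mathcal C_0$, we choose $L_2$ by this rule and put
$L_1=\Lambda-L_2$. Then $e^{2\pi iL_1}=M_1$, the trace of $L_1$ is
$-\sum_{a\in S_1}a$, and $w(L_1)=w(L_2)$.

\medskip\noindent\textsl{Construction of $B$.}
By Proposition~\ref{inv}(ii), or by \eqref{deg1}, there is a polynomial $B'_j$ with
zeros $S_j$, exponent $L_j$ and connection polynomial $Q_j$. There is also a system
\eqref{ode} with $\sum\Lambda_j=\Lambda$ and $K_j^{-1}\Lambda_jK_j=L_j$. For
$\mathcal C$ this is Proposition~\ref{inv}(i). For $\mathcal C_0$ we take
$\Lambda_j=L_j$, since these two matrices commute. Then $B_j=K_jB'_jK_j^{-1}$ has
the required properties. By Lemma~\ref{uniq}, the polynomials given by
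Theorem~\ref{asym} or Theorem~\ref{asym2} are those of Definition~\ref{fam}.

\medskip\noindent\textsl{Uniqueness.}
Any $B$ as in the statement gives the same $Q_j$, by (F), and hence the same
$K_j^{-1}\Lambda_jK_j=L_j$. By Liouville's theorem, these matrices and $\Lambda$
determine $\Psi$, and so the $K_j$. Lemma~\ref{uniq} then determines the $B_j$.
\end{proof}

\subsection{Summary: the connection formula.}

\begin{coro}\label{conn}
Fix two directions $t$ and $t'$. Almost every solution of \eqref{dS} has asymptotic
data $B$ in the direction $t$ and $B'$ in the direction $t'$. They have the same
sets of zeros $S_j$ and the same $\Lambda$, and
\begin{equation}\label{cf}
P(t;B)=P(t';B').
\end{equation}
Together with (H), or with (H$'$) where it applies, these relations determine $B'$
from $B$.
\end{coro}

The proof of Theorem~\ref{generic} shows how to solve \eqref{cf}. If the
coordinates of $t$ and $t'$ are in the same order, the $Q_j$ and the $L_j$ do not
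change. The two systems \eqref{ode} then have the same monodromy data. If two
neighbouring coordinates $t_j<t_l$ are exchanged, only $Q_j$ and $Q_l$ change, by
the rule $Q_lQ_j=Q'_jQ'_l$. For Borodin's equations, where all the $d_j$ are equal
to $1$, this rule reads
\[
M_j+M_l=M'_j+M'_l,\qquad M_lM_j=M'_jM'_l,
\]
and each matrix keeps its spectrum.

\section{Examples: the difference Painlev\'e equations.}\label{ex}

We take $k=2$ and consider the sequence $A_{(0,n)}$, $n\in\Z$. The two directions
are $t=(0,\pm1)$, with $N=|n|$. We mark the corresponding data by $\pm$. We write
$A_{(0,n)}(x)=C_n(x-n)D_n(x)$, so that $D_n=D_{(0,n),1}$ and $C_n=D_{(-1,n),2}$.
Equation \eqref{dS} becomes
\begin{equation}\label{dP}
C_{n+1}(x-n-1)\,D_{n+1}(x)=D_n(x)\,C_n(x-n-1).
\end{equation}
Modulo conjugation, this is a second order recurrence in the following three cases.
\[
\begin{array}{c|c|c|c|l}
\text{type}&m&(d_1,d_2)&\Lambda&\text{spectral type}\\ \hline
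E_6&2&(2,1)&\text{generic}&111,\ 111,\ 111\\
E_7&2&(2,2)&\text{scalar}&1111,\ 22,\ 1111\\
E_8&3&(2,1)&\text{scalar}&222,\ 33,\ 111111
\end{array}
\]
We take \eqref{dP} as the definition of the three equations. The first one is
studied in \cite{AB}.

The names are explained by the Mellin transform. Choose $d$ zeros $c_l$ of $A$, and
write $A/\prod(x-c_l)=I+\beta(x-T)^{-1}\alpha$, with $T$ diagonal of size $d(m-1)$.
If $Y$ solves this system, then $u=(x-T)^{-1}\alpha Y$ satisfies
$(x+1-T)u(x+1)=(x-T+\alpha\beta)u(x)$. This is the Mellin transform of
\[
f'(z)=\Big(\frac Tz+\frac{\alpha\beta}{1-z}\Big)f(z).
\]
Here $\beta\alpha=\Lambda+\sum c_l$, and the eigenvalues of $T-\alpha\beta$ are the
other zeros of $A$. The multiplicities of the exponents at $0$, $1$, $\infty$ are
therefore those of the last column. These are the Fuchsian systems of P.~Boalch
\cite{Boa}, whose Schlesinger transformations are Sakai's equations of types $E_6$,
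$E_7$, $E_8$.

\subsection{Type $E_6$.}

We take $\Lambda$ diagonal. For almost every solution, $D_n$ behaves as in
\eqref{lim} when $n\to\pm\infty$, with quadratic limits $B_1^\pm$. We have
$B_2^\pm=x+\Lambda-\Lambda_1^\pm$. The connection formula is
\[
(I-XM_2^+)\,(K_1^+)^{-1}P_{B_1^+}K_1^+=(K_1^-)^{-1}P_{B_1^-}K_1^-\,(I-XM_2^-).
\]
Every matrix in it is given in closed form by Propositions~\ref{gauss}
and~\ref{quad} of the appendix.

It is solved as follows. Criterion (F) gives $M_2^-$ and $Q_1^-$ from the left-hand
side. The leading coefficient of $Q_1^-$ gives the eigenvalues of $\Lambda_1^-$,
and hence the diagonal entries of $\Lambda_1^-$ and $\Lambda_2^-$. Formula
\eqref{M12}, applied at the left pole $t_2=-1$, gives their other entries. This
determines $K_1^-$, hence $P_{B_1^-}$, and \eqref{U12} gives $B_1^-$.

\subsection{Type $E_7$.}

Put $s_j=-\frac12\sum_{a\in S_j}a$. Choose a basis in which the exponents of $D_n$
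and $C_n$ are $s_1+\diag(\sigma_n,-\sigma_n)$ and $s_2-\diag(\sigma_n,-\sigma_n)$.
The off-diagonal entries of $D_n$ and $C_n$ are then constants, and we put
$\tau_n=(D_n)_{12}(C_n)_{21}$. The zeros and $\sigma_n$ determine the diagonal
entries of each factor, and the product of its two other entries. So
$(\sigma_n,\tau_n)$ are local coordinates on the phase space. We define
$(\sigma^\pm,\tau^\pm)$ in the same way from $(B_1^\pm,B_2^\pm)$.

\begin{coro}
For almost every solution we have $|\Re\sigma^\pm|<\frac12$. For a suitable choice
of the sign of $\sigma_n$, and for every $\delta<1-2|\Re\sigma^\pm|$,
\[
\sigma_n=\sigma^\pm+O(|n|^{-\delta}),\qquad
|n|^{4\sigma^\pm}\tau_n=\tau^\pm+O(|n|^{-\delta})\qquad(n\to\pm\infty).
\]
Put $R_j=P_{B_j}e^{-i\pi\Lambda_j}=e^{-i\pi\Lambda_j}+XW_j+X^2e^{i\pi\Lambda_j}$.
For both signs,
\begin{equation}\label{theta}
(W_1)_{12}(W_2)_{21}=
\frac{16\pi^4\,\Gamma(1+2\sigma)^4}
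{\prod_{j=1}^2\prod_{\{a,a'\}\subset S_j}\Gamma(1+\sigma+s_j+a+a')}\;\tau ,
\end{equation}
where the inner product has six factors. The connection formula is
\begin{equation}\label{RR}
R_2^+R_1^+=R_1^-R_2^- .
\end{equation}
\end{coro}

\begin{proof}
We apply Theorem~\ref{generic} to $\mathcal C_0$. The estimates follow from
\eqref{lim} at $(0,n)$ and at $(-1,n)$, and \eqref{theta} follows from \eqref{U12}.
Here $\Psi=(\zeta-t_1)^{\Lambda_1}(\zeta-t_2)^{\Lambda_2}$. So $(K_1,K_2)$ is
$(e^{i\pi\Lambda_2},I)$ for the sign $+$, and $(I,e^{i\pi\Lambda_1})$ for the sign
$-$. Thus $e^{-i\pi\Lambda}P_A$ is equal to each side of \eqref{RR}.
\end{proof}

By \eqref{theta} and \eqref{Udiag}, the numbers $(\sigma,\tau)$ determine the pair
$(R_1,R_2)$ up to conjugation, and conversely. Equation \eqref{RR} is solved by
Cramer's rule. For example, for $a\in S_2$ put $X_a=e^{2\pi ia}$, and let
$(u_a,v_a)$ span the kernel of $R_2^+R_1^+$ at $X_a$. Write
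$[\,\cdot,\cdot,\cdot,\cdot\,]$ for the determinant of four columns indexed by
$S_2$. Computing the trace of $M_2^-$ by (F) gives
\[
2\cos2\pi\sigma^-=-e^{-2\pi is_2}\,
\frac{[Xu,Xv,u,X^2v]+[Xu,Xv,X^2u,v]}{[Xu,Xv,X^2u,X^2v]}.
\]

\subsection{Type $E_8$.}

Here (H$'$) applies. For almost every solution, the conjugacy class of $D_n$
\emph{converges} as $n\to\pm\infty$, with an error $O(1/|n|)$. Its limits are the
classes of two monic quadratic polynomials $B_1^\pm$ of size $3$. For such a
polynomial the Mellin transform above has spectral type $22,1111,1111$. So the
asymptotic data of the $E_8$ equation are points of a phase space of type $E_7$.

The connection formula is again \eqref{RR}, by the same computation, with
$R_1=P_{B_1}e^{-i\pi\Lambda_1}$ and $R_2=e^{-i\pi\Lambda_2}-Xe^{i\pi\Lambda_2}$.
The map $B_1^+\mapsto B_1^-$ is thus conjugate to an algebraic refactorization map
by the Riemann--Hilbert map $B_1\mapsto P_{B_1}$.

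\appendix
\section{Explicit formulae in size two.}

\subsection{The differential system.}

Let $m=k=2$ and $t_2-t_1=1$. We denote by $\mu$, $\nu$, $\lambda$ eigenvalues of
$\Lambda_1$, $\Lambda_2$, $\Lambda$, and by $\pi_\mu$, $\pi_\nu$, $\pi_\lambda$ the
corresponding projectors. A prime denotes the other eigenvalue of the same matrix.
We assume that the two eigenvalues of each matrix are non-congruent. The following
is Gauss's connection formula in our normalization.

\begin{prop}\label{gauss}
We have $K_1=\sum_{\mu,\lambda}c_{\mu\lambda}\,\pi_\mu\pi_\lambda$, where
\[
c_{\mu\lambda}=e^{i\pi(\lambda-\mu)}
\frac{\Gamma(1+\mu'-\mu)\,\Gamma(1+\lambda'-\lambda)}
{\prod_\nu\Gamma(1+\mu'+\nu-\lambda)} .
\]
One obtains $K_2$ by exchanging $\mu$ and $\nu$ and omitting the exponential. If
$\Lambda=\diag(\lambda_1,\lambda_2)$, then
\begin{equation}\label{M12}
(M_1)_{12}=2\pi i\,e^{i\pi(\lambda_2-\lambda_1+\tr\Lambda_1)}
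\frac{\Gamma(1+\lambda_1-\lambda_2)^2}
{\prod_{\mu,\nu}\Gamma(1+\lambda_1-\mu-\nu)}\,(\Lambda_1)_{12}.
\end{equation}
\end{prop}

\begin{proof}
We take $t=(0,1)$ and $\Lambda$ diagonal. By continuity we may assume that the
parameters are generic. The off-diagonal entries of $\Omega$ have no finite zero.
So the diagonal entry of $\Psi$ attached to $\lambda$ satisfies a Riemann equation,
and it equals
\[
\zeta^\lambda(1-1/\zeta)^\nu\,
{}_2F_1(\mu+\nu-\lambda,\ \mu'+\nu-\lambda;\ \lambda'-\lambda;\ 1/\zeta).
\]
By Gauss's formula, its coefficient of $\zeta^\mu$ at $0$ is
\[
e^{i\pi(\lambda-\mu)}\,\Gamma(\mu'-\mu)\,\Gamma(\lambda'-\lambda)
\Big/\prod_\nu\Gamma(\mu'+\nu-\lambda).
\]
This coefficient is also $c_{\mu\lambda}\tr(\pi_\mu\pi_\lambda)$. Computing
$\det(\Lambda_2+\mu'-\lambda)$ in two ways gives
\[
(\mu'-\mu)(\lambda'-\lambda)\tr(\pi_\mu\pi_\lambda)=\prod_\nu(\mu'+\nu-\lambda).
\]
This yields $K_1$. The change $\zeta\mapsto1-\zeta$ yields $K_2$.

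Let $f$ be the second column of $K_1$. Then
\[
(M_1)_{12}\det K_1=\det(e^{2\pi i\Lambda_1}f,f)
=c_{\mu\lambda_2}c_{\mu'\lambda_2}\,
\frac{e^{2\pi i\mu}-e^{2\pi i\mu'}}{\mu-\mu'}\,(\Lambda_1)_{12}.
\]
Since $\det K_1=e^{i\pi\tr\Lambda_2}$, the reflection formula gives \eqref{M12}.
\end{proof}

\subsection{The quadratic difference system.}

\begin{prop}\label{quad}
Let $B=x^2+Lx+(\beta_{jl})$ be admissible of size $2$, with zeros $a_1,\dots,a_4$
and $L=\diag(\lambda_1,\lambda_2)$, $\lambda_1\neq\lambda_2$. Then
$P_B=I+XU+X^2e^{2\pi iL}$, where
\begin{equation}\label{U12}
U_{12}=-4\pi^2e^{i\pi\lambda_2}
\frac{\Gamma(1+\lambda_1-\lambda_2)^2}
{\prod_{j<l}\Gamma(1+\lambda_1+a_j+a_l)}\,\beta_{12}.
\end{equation}
One obtains $U_{21}$ by exchanging the two basis vectors. With
$z_j=e^{-2\pi ia_j}$, the diagonal entries are given by
\begin{equation}\label{Udiag}
U_{11}+U_{22}=-\sum_jz_j,\qquad
e^{2\pi i\lambda_2}U_{11}+e^{2\pi i\lambda_1}U_{22}=-\sum_{j<l<s}z_jz_lz_s .
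\end{equation}
\end{prop}

\begin{proof}
Equations \eqref{Udiag} follow from the formula for $\det P_B$ in
Lemma~\ref{poly}. By continuity it suffices to prove \eqref{U12} for almost every
$B$. We apply Theorem~\ref{generic} to the initial value $B$, with
$S_1=\{a_1,a_2\}$, $S_2=\{a_3,a_4\}$ and $t=(0,1)$. We put $p=\lambda_1+a_1+a_2$
and $r=\lambda_1+a_3+a_4$, so that $p+r=\lambda_1-\lambda_2$. We may assume that
$p,r\notin\Z$.

The right factor $D_N=x+L_N$ of $A_{(0,N)}$ exists for every $N\in\NN$. Otherwise,
by (F), some nonzero vector $v$ would satisfy $A_{(0,N)}v=(x-a_1)(x-a_2)v$, and $p$
or $r$ would be an integer. So $A_{(0,N)}=(x-N+L-L_N)(x+L_N)$. If $b_N=(L_N)_{12}$,
the $(1,2)$ entry of this product is $(p-N)b_N$. Hence $b_0=\beta_{12}/p$, and the
$(1,2)$ entry of \eqref{dP} reads
\[
(N+1-p)\,b_{N+1}=(N+1+r)\,b_N .
\]
By \eqref{lim} and Stirling's formula,
\[
(\Lambda_1)_{12}=\lim_{N\to\infty}N^{-p-r}b_N
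=-\frac{\Gamma(-p)}{\Gamma(1+r)}\,\beta_{12}.
\]
On the other hand $P_B=(I-XM_2)(I-XM_1)$, with $M_2=e^{2\pi iL}M_1^{-1}$. This
gives $U_{12}=(e^{2\pi ip}-1)(M_1)_{12}$. We insert \eqref{M12} and use
$\Gamma(-p)\sin\pi p=-\pi/\Gamma(1+p)$ to obtain \eqref{U12}.
\end{proof}

\noindent\textbf{Remark.} If $\beta_{21}=0$, the system is triangular and $U_{12}$
is the sum of a bilateral series. Formula \eqref{U12} then reduces to Dougall's
${}_2H_2$ summation. This gives an independent check of the normalizations in
Theorem~\ref{asym}.

\end{document}
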